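# Almost sure global solutions can be chosen Markov

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ammari, Farhat and Sohinger proved that, on a separable dual Banach space, a solution $(\mu_t)$ of the Liouville equation with integrable vector field yields global solutions of the initial value problem for almost every datum. We prove that these solutions can be chosen to form a Markov process with marginals $\mu_t$. No uniqueness or regularity of the field is needed. The theorem holds on every separable Banach space, under local integrability and a one-sided flux condition. As consequences, we obtain entropy solutions of the transport equation for every integrable divergence-free field, and Markov minimal lifts of Wasserstein curves over every complete separable metric space. These answer questions of Huysmans–Titi and Boubel–Juillet.

## 1. Introduction

Let $I$ be a closed interval with nonempty interior, bounded or not. Let $B$ be a real separable Banach space and $v:I\times B\to B$ a Borel map. A *global solution* is a curve $\gamma\in C(I;B)$ such that $v(\cdot,\gamma(\cdot))\in L^1_{\rm loc}(I;B)$ and
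$$\gamma(t)-\gamma(s)=\int_s^t v(r,\gamma(r))\,dr\qquad(s,t\in I).$$
For $F\in C^1(B)$, write $\dot F(t,x)=DF(x)\,v(t,x)$. The Liouville equation for a narrowly continuous curve $(\mu_t)_{t\in I}$ of probability measures is
$$\frac{d}{dt}\int F\,d\mu_t=\int\dot F(t,\cdot)\,d\mu_t,\tag{1}$$
in the sense of distributions, for $F$ in a specified class.

For a Polish space $E$, give $C(I;E)$ the topology of locally uniform convergence. Let $X_t$ be evaluation at $t$, and put $\mathcal F_t=\sigma(X_s:s\le t)$ and $\mathcal F^t=\sigma(X_s:s\ge t)$. A law on $C(I;E)$ is *Markov* if
$$\mathbb E[f(X_u)\mid\mathcal F_t]=\mathbb E[f(X_u)\mid X_t]$$
for all $t\le u$ in $I$ and all bounded Borel $f$. Equivalently, for every $t$, the σ-algebras $\mathcal F_t$ and $\mathcal F^t$ are conditionally independent given $X_t$.

A *representation* of $(v,\mu)$ is a law on $C(I;B)$ that is concentrated on global solutions and under which $X_t$ has law $\mu_t$ for every $t$.

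### Previous results

**Existence.** Ammari, Farhat and Sohinger [1, Theorem 1.7] assume that $B$ is a separable dual space, that (1) holds for cylindrical functions, and that
$$\int_J\int\|v\|\,d\mu_t\,dt<\infty\quad\text{for every compact }J\subset I.\tag{2}$$
They construct a representation and conclude that almost every initial datum has a global solution. To obtain a flow, they also assume uniqueness [1, Theorem 1.11].

Their result builds on the superposition principle [2, Theorem 8.2.1]. Ambrosio and Trevisan [3] proved that principle in $\mathbb R^{\mathbb N}$. In $\mathbb R^d$, Ambrosio, Colombo and Figalli [4] gave a local version that allows blow-up. Bogachev, Röckner and Shaposhnikov [5] obtained global curves in $\mathbb R^d$ from local integrability together with integrability of $|\langle v,x\rangle|/(1+|x|)^2$. None of these representations is asserted to be Markov.

**The Markov property.** Krylov's selection method [6] produces Markov solutions, but does not preserve a prescribed curve $(\mu_t)$. With prescribed marginals, the best results I know are the following.

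- Boubel and Juillet [7] construct Markov minimal lifts of curves of finite energy in $\mathcal P_2(\mathbb R)$. They leave dimensions $d>1$ open.
- Pitcho [8] treats constant marginals on locally compact spaces. He assumes that the disintegrations of all finite Markovianisations are continuous and lie in a compact family, and verifies this for translation-invariant laws on groups.
- The paper [9] treats divergence-free fields that are singular over a closed countable set of times.
- Under a restricted uniqueness hypothesis for the equation, the representation is Markov; see Beznea, Cîmpean and Röckner [10, §2.1].

Huysmans and Titi [11] state the construction of a Markov Lagrangian flow as an open problem, even for bounded divergence-free fields on the torus. A deterministic measure-preserving selection need not exist, by Pappalettera [12].

### New results

Fix a sequence $(\ell_k)_{k\ge1}$ in $B^*$ that separates points, and a $C^1$ function $V:B\to[0,\infty)$.

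**Theorem A.** Let $(\mu_t)_{t\in I}$ be narrowly continuous. Assume:

- **(H1)** For every compact interval $J\subset I$ and every $L>0$,
$$\int_J\int_{\{V\le L\}}\big(\|v\|+|\dot V|\big)\,d\mu_t\,dt<\infty.$$
- **(H2)** Equation (1) holds for all $F=\varphi(V,\ell_1,\dots,\ell_n)$ with $n\ge1$ and $\varphi\in C_c^\infty(\mathbb R^{n+1})$.
- **(H3)** For every compact interval $J\subset I$ there are $0<p_n<q_n$ with $p_n\to\infty$ and
$$\frac1{q_n-p_n}\int_J\int_{\{p_n<V<q_n\}}(\dot V)_+\,d\mu_t\,dt\longrightarrow0.$$

Then $(v,\mu)$ has a **Markov** representation.

In particular, for every $s\in I$ there is a Borel kernel $x\mapsto\eta_{s,x}$ such that, for $\mu_s$-almost every $x$, the law $\eta_{s,x}$ is concentrated on global solutions with $\gamma(s)=x$. For all $s\le t\le u$, the kernels $K_{s,t}(x,\cdot)=(X_t)_\#\eta_{s,x}$ satisfy
$$\mu_sK_{s,t}=\mu_t,\qquad K_{s,t}K_{t,u}=K_{s,u}\quad\mu_s\text{-a.e.}\tag{3}$$

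For $V=0$, condition (H3) is automatic, and (H1)–(H2) are the hypotheses of [1] without the requirement that $B$ be a dual space. For $B=\mathbb R^d$ and $V=\log(1+|x|^2)$, the hypotheses follow from those of [5] for first-order equations.

The principal novelty is the Markov property. To my knowledge it is new already for bounded fields in finite dimension. The relaxation of the hypotheses comes from a localisation of [3].

The Markov property follows from an abstract theorem. Let $E$ be Polish, and let $\Pi$ be the set of laws on $\Omega=C(I;E)$ with given marginals $(\mu_t)$. This set is closed in the narrow topology.

For $P,Q\in\Pi$ and $r\in I$, define $P\otimes_rQ\in\Pi$ as follows: sample the path up to time $r$ from $P$, then sample its continuation from $Q$ conditioned on the value $X_r$. Call $\mathcal K\subset\Pi$ *stable* if $P\otimes_rQ\in\mathcal K$ for all $P,Q\in\mathcal K$ and $r\in I$. As in [7], for $R=\{r_1<\dots<r_m\}\subset I$, put
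$$P_{[R]}=\big(\cdots(P\otimes_{r_1}P)\otimes_{r_2}\cdots\big)\otimes_{r_m}P.$$

**Theorem B.** Every nonempty compact stable set $\mathcal K\subset\Pi$ contains a Markov law. Moreover, for each $P\in\mathcal K$ there are finite sets $R_1\subset R_2\subset\cdots$ such that $P_{[R_n]}$ converges narrowly to a Markov law.

The difficulty is that narrow limits of Markov laws need not be Markov. We pass to a minimal compact stable set, as in the Ellis–Numakura lemma. An energy decrement argument, of the kind used in regularity lemmas, produces approximately Markov laws. Minimality makes them dense, and Baire's theorem then supplies a point at which the limit can be taken.

## 2. Proof of Theorem B

Let $A$ and $C$ be bounded and measurable with respect to $\mathcal F_r$ and $\mathcal F^r$, respectively. Write $\alpha(X_r)=\mathbb E_P[A\mid X_r]$ and $c(X_r)=\mathbb E_Q[C\mid X_r]$. The law $P\otimes_rQ$ is characterised by
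$$\mathbb E_{P\otimes_rQ}[AC]=\mathbb E_P[A\,c(X_r)]=\mathbb E_Q[\alpha(X_r)\,C].\tag{4}$$
It agrees with $P$ on $\mathcal F_r$ and with $Q$ on $\mathcal F^r$.

**Lemma 1.**

(a) If $H\in C_b(I\times\Omega)$, $u\in I$ and $f$ is bounded Borel, then $(t,P)\mapsto\mathbb E_P[H(t,\cdot)f(X_u)]$ is continuous on $I\times\Pi$.

(b) The law $P\otimes_rQ$ is continuous in $P$ and in $Q$ separately. Hence the closure of a stable set is stable.

*Proof.* (a) For $f\in C_b(E)$, use that $\delta_{t_n}\times P_n\to\delta_t\times P$ whenever $(t_n,P_n)\to(t,P)$. In general, approximate $f$ in $L^1(\mu_u)$ by bounded continuous functions. The error is uniform on $I\times\Pi$ because the marginal $\mu_u$ is fixed.

(b) Let $P_n\to P$. The concatenations at time $r$ of matching paths from two compact subsets of $\Omega$ form a compact set. Hence $(P_n\otimes_rQ)_n$ is tight. Take $A$ and $C$ in (4) to be finite products of bounded continuous functions of evaluations. By (a), every limit point gives $AC$ the same expectation as $P\otimes_rQ$ does. These products determine the law, so $P_n\otimes_rQ\to P\otimes_rQ$. The argument for the second variable is symmetric. ∎

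### Measuring the failure of the Markov property

A *test* is a pair $\tau=(u,f)$, with $u\in I$ and $f$ bounded Borel on $E$. For $t\in I$ and $P\in\Pi$, put
$$a_\tau(t,P)=\big\|\mathbb E_P[f(X_u)\mid\mathcal F_{t\wedge u}]\big\|_{L^2(P)}^2,\qquad
b_\tau(t,P)=\big\|\mathbb E_P[f(X_u)\mid X_{t\wedge u}]\big\|_{L^2(P)}^2.$$
Then $0\le b_\tau\le a_\tau\le\|f\|_\infty^2$, and $a_\tau$ is nondecreasing in $t$.

The *defect* $\Delta_\tau=a_\tau-b_\tau$ is the squared $L^2$ distance between the two conditional expectations. It vanishes for $t\ge u$. For a finite list $\Phi$ of tests, define $a_\Phi$, $b_\Phi$ and $\Delta_\Phi$ by summing over the list.

**Lemma 2.** The functions $a_\Phi$ and $b_\Phi$ are lower semicontinuous on $I\times\Pi$. Moreover, for $P,Q\in\Pi$ and $r\in I$:

(a) $\Delta_\Phi(t,P\otimes_rQ)\le\Delta_\Phi(t,Q)$ for all $t\ge r$.

(b) There is a finite list $\Phi'$, depending only on $\Phi$, $Q$ and $r$, such that $\Delta_\Phi(t,P\otimes_rQ)=\Delta_{\Phi'}(t,P)$ for all $t\le r$.

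(c) $a_\Phi(r,P\otimes_rQ)=b_\Phi(r,P\otimes_rQ)=b_\Phi(r,Q)$.

*Proof.* It suffices to treat one test $\tau=(u,f)$.

The stopped path $S_t\omega=\omega(\cdot\wedge t\wedge u)$ is jointly continuous in $(t,\omega)$ and generates $\mathcal F_{t\wedge u}$. Bounded continuous functions are dense in $L^2$ of any Borel probability measure on a Polish space. Therefore
$$a_\tau(t,P)=\sup_{H\in C_b(\Omega)}\mathbb E_P\big[2f(X_u)H(S_t)-H(S_t)^2\big],$$
$$b_\tau(t,P)=\sup_{h\in C_b(E)}\mathbb E_P\big[2f(X_u)h(X_{t\wedge u})-h(X_{t\wedge u})^2\big].$$
By Lemma 1(a), both are suprema of continuous functions, hence lower semicontinuous.

Now put $W=P\otimes_rQ$.

(a) We may assume $r\le t<u$. The pair $(X_t,X_u)$ has the same law under $W$ and $Q$, so $b_\tau(t,W)=b_\tau(t,Q)$.

Let $\mathcal G=\sigma(X_s:r\le s\le t)$ and $Y=\mathbb E_Q[f(X_u)\mid\mathcal G]$. For bounded $\mathcal F_r$-measurable $A$ and bounded $\mathcal G$-measurable $C$, formula (4) gives
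$$\mathbb E_W[ACf(X_u)]=\mathbb E_Q[\alpha(X_r)Cf(X_u)]=\mathbb E_Q[\alpha(X_r)CY]=\mathbb E_W[ACY].$$
Thus $\mathbb E_W[f(X_u)\mid\mathcal F_t]=Y$. Since $\mathcal G\subset\mathcal F_t$, we get $a_\tau(t,W)=\mathbb E_Q[Y^2]\le a_\tau(t,Q)$.

(b), (c) If $u\le r$, take $\tau'=\tau$. Both claims are then immediate.

If $u>r$, choose a bounded Borel $g$ with $g(X_r)=\mathbb E_Q[f(X_u)\mid X_r]$, and take $\tau'=(r,g)$. By (4), $\mathbb E_W[f(X_u)\mid\mathcal F_r]=g(X_r)$. The tower property gives (b). All three quantities in (c) equal $\int g^2\,d\mu_r$. ∎

### Approximately Markov laws

For $\mathcal M\subset\Pi$ and $\varepsilon>0$, let
$$\mathcal M(\Phi,\varepsilon)=\{P\in\mathcal M:\ \Delta_\Phi(t,P)<\varepsilon\text{ for every }t\in I\}.$$

**Lemma 3.** If $\mathcal M$ is nonempty and stable, then $\mathcal M(\Phi,\varepsilon)\ne\emptyset$.

*Proof.* We drop the subscript $\Phi$. Put $Z(P)=\{t\in I:\Delta(t,P)\ge\varepsilon\}$. This set is bounded above by the largest time in $\Phi$.

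If $Z(P)$ is nonempty, it has a maximum. Indeed, if $s_n\in Z(P)$ and $s_n\uparrow s$, then lower semicontinuity of $b$ and monotonicity of $a$ give
$$b(s,P)\le\liminf_n b(s_n,P)\le\liminf_n a(s_n,P)-\varepsilon\le a(s,P)-\varepsilon.$$

Start from any $P_0\in\mathcal M$. As long as $Z(P_{k-1})\ne\emptyset$, set
$$t_k=\max Z(P_{k-1}),\qquad P_k=P_{k-1}\otimes_{t_k}P_{k-1}\in\mathcal M.$$
By Lemma 2(a) and (c), $Z(P_k)$ contains no time $t\ge t_k$. So if the procedure continues, then $t_{k+1}<t_k$. Lemma 2(c) then gives
$$a(t_{k+1},P_{k+1})=b(t_{k+1},P_k)\le a(t_{k+1},P_k)-\varepsilon\le a(t_k,P_k)-\varepsilon.$$
Since $a$ is finite and nonnegative, the procedure stops after finitely many steps. The last law belongs to $\mathcal M(\Phi,\varepsilon)$. ∎

The intersection of a chain of nonempty compact stable sets is nonempty, compact and stable. By Zorn's lemma, $\mathcal K$ contains a minimal nonempty compact stable set. Fix one and call it $\mathcal M$.

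**Lemma 4.** For every $\Phi$ and $\varepsilon>0$, the set $\mathcal M(\Phi,\varepsilon)$ is dense in $\mathcal M$.

*Proof.* Put
$$\mathcal M^*=\bigcap_{\Phi,\varepsilon}\overline{\mathcal M(\Phi,\varepsilon)}.$$
Defects are nonnegative. So by joining lists and taking the smallest $\varepsilon$, Lemma 3 shows that these compact sets have the finite intersection property. Hence $\mathcal M^*$ is nonempty and compact. By minimality, it suffices to prove that $\mathcal M^*$ is stable.

Let $P,Q\in\mathcal M^*$ and $r\in I$. Fix $\Phi$, $\varepsilon$ and an open neighbourhood $U$ of $P\otimes_rQ$.

By continuity in the second variable, there is $Q'\in\mathcal M(\Phi,\varepsilon)$ with $P\otimes_rQ'\in U$. Let $\Phi'$ be the list that Lemma 2(b) associates with $(\Phi,Q',r)$. By continuity in the first variable, there is $P'\in\mathcal M(\Phi',\varepsilon)$ with $P'\otimes_rQ'\in U$.

Lemma 2(a) for $t\ge r$ and Lemma 2(b) for $t\le r$ show that $P'\otimes_rQ'\in\mathcal M(\Phi,\varepsilon)$. Since $\Phi$, $\varepsilon$ and $U$ were arbitrary, $P\otimes_rQ\in\mathcal M^*$. ∎

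### Passing to the limit at all times

Let $I_0$ be a countable dense subset of $I$ containing the endpoints of $I$, if any. Let $\mathcal C\subset C_b(E)$ be a countable family that determines finite Borel measures. For $\tau\in I_0\times\mathcal C$ and a compact interval $J$ with endpoints in $I_0$, define on $\mathcal M$
$$\underline a_{\tau,J}(P)=\min_{t\in J}a_\tau(t,P),\qquad \underline b_{\tau,J}(P)=\min_{t\in J}b_\tau(t,P).$$
By Lemma 2 and compactness of $J$, these minima exist and are lower semicontinuous in $P$.

The discontinuity points of a real lower semicontinuous function $h$ lie in the boundaries of the closed sets $\{h\le c\}$, $c\in\mathbb Q$. These boundaries are nowhere dense. By Baire's theorem, there is therefore a point $P^*\in\mathcal M$ at which all the countably many functions $\underline b_{\tau,J}:\mathcal M\to\mathbb R$ are continuous.

Fix $\tau\in I_0\times\mathcal C$. By Lemma 4, there are $P_n\in\mathcal M(\tau,1/n)$ converging to $P^*$. For every $J$ as above,
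$$\underline a_{\tau,J}(P^*)\le\liminf_n\underline a_{\tau,J}(P_n)\le\lim_n\Big(\underline b_{\tau,J}(P_n)+\frac1n\Big)=\underline b_{\tau,J}(P^*).$$

Now let $t\in I$ be arbitrary. Choose such intervals $J_k\ni t$ with lengths tending to zero, and let $s_k$ minimise $a_\tau(\cdot,P^*)$ on $J_k$. Then
$$a_\tau(t,P^*)\le\liminf_k a_\tau(s_k,P^*)\le\liminf_k\underline b_{\tau,J_k}(P^*)\le b_\tau(t,P^*).$$
Thus $\Delta_\tau(t,P^*)=0$. It follows that, for every bounded $\mathcal F_t$-measurable $A$,
$$\mathbb E_{P^*}\big[(A-\mathbb E_{P^*}[A\mid X_t])\,f(X_u)\big]=0$$
whenever $u\in I_0$, $u>t$ and $f\in\mathcal C$. Continuity of paths extends this to all $u>t$. The choice of $\mathcal C$ then extends it to all bounded Borel $f$. So $P^*$ is Markov, which proves the first assertion.

For the second assertion, fix $P\in\mathcal K$. Under $P_{[R]}$, each piece of the path starting at a point of $R$ is sampled from $P$, conditionally on its starting position only. Consequently,
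$$P_{[R]}\otimes_rP_{[R']}=P_{[R'']},\qquad R''=\big(R\cap(-\infty,r)\big)\cup\{r\}\cup\big(R'\cap(r,\infty)\big).\tag{5}$$
For finite $S\subset I$, let $\mathcal H_S\subset\mathcal K$ be the closure of $\{P_{[R]}:R\supset S,\ R\text{ finite}\}$. By (5) and Lemma 1(b), these compact sets are stable. They also have the finite intersection property. By the first assertion, $\bigcap_S\mathcal H_S$ contains a Markov law $P^*$.

Fix a metric for the narrow topology and put $R_0=\emptyset$. Since $P^*\in\mathcal H_{R_{n-1}}$, we can choose inductively $R_n\supset R_{n-1}$ with $P_{[R_n]}$ within $1/n$ of $P^*$. ∎

### A tightness criterion

We will use the following standard consequence of the Arzelà–Ascoli theorem and the tightness of each $\mu_t$. If $d$ is a complete compatible metric on $E$, then $\mathcal K\subset\Pi$ is relatively compact provided that, for every compact interval $J\subset I$,
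$$\lim_{h\downarrow0}\ \sup_{P\in\mathcal K}\ \mathbb E_P\Big[1\wedge\sup_{s,t\in J,\ |t-s|\le h}d(X_s,X_t)\Big]=0.\tag{6}$$

## 3. Proof of Theorem A

We use the following published result.

**Theorem** (Ambrosio–Trevisan [3, Theorem 7.1]). Let $J$ be a compact interval and $(\nu_t)_{t\in J}$ a narrowly continuous curve of probability measures on $\mathbb R^{\mathbb N}$. Let $w=(w_j)$ be a Borel field with $\int_J\int|w_j|\,d\nu_t\,dt<\infty$ for every $j$. Suppose that, in the sense of distributions,
$$\frac d{dt}\int\psi\,d\nu_t=\int\sum_jw_j\,\partial_j\psi\,d\nu_t$$
for every bounded $C^1$ function $\psi$ of finitely many coordinates with bounded gradient. Then there is a law on $C(J;\mathbb R^{\mathbb N})$ with marginals $\nu_t$ under which each coordinate $y_j$ is absolutely continuous and $\dot y_j=w_j(t,y)$ for almost every $t$.

We also use the Lusin–Souslin theorem: a continuous injection between Polish spaces has Borel image and Borel inverse. The device of embedding into $\mathbb R^{\mathbb N}$ by test functions comes from [3].

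### Step 1. Embedding

Call $F=\varphi(V,\ell_1,\dots,\ell_n)$ *admissible* if $\varphi\in C^1(\mathbb R^{n+1})$ is bounded, has bounded gradient, and is constant on $[L,\infty)\times\mathbb R^n$ for some $L$. For such $F$,
$$|\dot F|\le C\,\mathbf 1_{\{V\le L\}}\big(\|v\|+|\dot V|\big).$$

Equation (1) holds for admissible $F$. To see this, subtract the constant from $\varphi$, cut off and mollify. This gives functions in $C_c^\infty$ that vanish on $[L+1,\infty)\times\mathbb R^n$ and converge boundedly and pointwise, together with their gradients. By (H1), dominated convergence applies in (H2).

For each integer $m\ge1$, choose smooth functions $\theta_m,\chi_m:\mathbb R\to\mathbb R$ as follows:

- $\theta_m=1$ on $(-\infty,m]$ and $\theta_m=0$ on $[m+1,\infty)$.
- $\chi_m$ is nondecreasing, $\chi_m(r)=r$ on $[0,m]$, and $\chi_m$ is constant on each of $(-\infty,-1]$ and $[m+1,\infty)$.

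Define
$$F_{m,0}=\chi_m(V),\qquad F_{m,k}=\theta_m(V)\arctan\ell_k\quad(k\ge1).$$
Enumerate the pairs $j=(m,k)$, and put $E=\mathbb R^{\mathbb N}$ and $\iota=(F_j)_j:B\to E$. The map $\iota$ is continuous. It is injective, because the $\ell_k$ separate points and $m$ can be taken larger than any two given values of $V$.

Set $\nu_t=\iota_\#\mu_t$. Define a Borel field $w$ by $w_j(t,\iota(x))=\dot F_j(t,x)$ on $\iota(B)$, and by $w=0$ elsewhere. Each $F_j$ is admissible, and so is $\psi\circ\iota$ for every $\psi$ in the quoted theorem. Hence $(w,\nu)$ satisfies the hypotheses of that theorem on every compact interval.

### Step 2. A Markov law on $E$

Let $\Sigma$ be the set of $y\in C(I;E)$ such that, for every $j$, the function $w_j(\cdot,y(\cdot))$ is locally integrable and
$$y_j(t)-y_j(s)=\int_s^tw_j(r,y(r))\,dr\qquad(s,t\in I).$$
It suffices to impose these conditions at countably many times, so $\Sigma$ is Borel. Let $\Pi$ be the set of laws with marginals $\nu_t$, and put
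$$\mathcal K=\{\lambda\in\Pi:\lambda(\Sigma)=1\}.$$

*$\mathcal K$ is nonempty.* For compact $I$, this is the quoted theorem. Otherwise, divide $I$ into consecutive unit intervals and take such a law on each. Start from one interval and extend the path successively to adjacent intervals, conditioning on the common endpoint. The Ionescu-Tulcea theorem gives an element of $\mathcal K$.

*$\mathcal K$ is stable.* The concatenation of two paths in $\Sigma$ that agree at time $r$ belongs to $\Sigma$.

*$\mathcal K$ is relatively compact.* For $\lambda\in\mathcal K$ and $M>0$,
$$\mathbb E_\lambda\sup_{s,t\in J,\ |t-s|\le h}|y_j(t)-y_j(s)|\le Mh+\int_J\int|w_j|\,\mathbf 1_{\{|w_j|>M\}}\,d\nu_t\,dt.$$
The right side does not depend on $\lambda$. Letting $h\to0$ and then $M\to\infty$ proves (6) for the metric $\sum_j2^{-j}(1\wedge|y_j-y'_j|)$.

*$\mathcal K$ is closed.* Fix $j$ and $s<t$. For a Borel function $g$ on $[s,t]\times E$ that is integrable with respect to $d\nu_r\,dr$, put
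$$N_g(\lambda)=\mathbb E_\lambda\Big[1\wedge\Big|y_j(t)-y_j(s)-\int_s^tg(r,y(r))\,dr\Big|\Big],\qquad\lambda\in\Pi.$$
The inner integral exists almost surely, because the marginals are fixed. If $g$ is bounded and continuous, then $N_g$ is continuous. Also,
$$\sup_\Pi|N_g-N_{w_j}|\le\|g-w_j\|_{L^1(d\nu_r\,dr)}.$$
By density of bounded continuous functions in $L^1$, the function $N_{w_j}$ is continuous on $\Pi$. The set $\mathcal K$ is the common zero set of these functions as $j$ varies and $s<t$ range over a countable dense set. So $\mathcal K$ is closed.

Theorem B now gives a Markov law $\lambda\in\mathcal K$.

### Step 3. The paths come from solutions in $B$

Fix $J=[s_0,s_1]\subset I$. For $y\in\Sigma$, let $T_y=\{t\in J:y(t)\in\iota(B)\}$, and put $\gamma(t)=\iota^{-1}(y(t))$ for $t\in T_y$.

By Fubini's theorem and (H1), the following holds for $\lambda$-almost every $y$. The set $T_y$ contains $s_0$ and has full measure in $J$, and
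$$\int_{T_y}\mathbf 1_{\{V(\gamma(t))\le L\}}\,\|v(t,\gamma(t))\|\,dt<\infty\qquad\text{for all }L\in\mathbb N.\tag{7}$$

We claim that $V(\gamma)$ is almost surely bounded on $T_y$. Take $p_n,q_n$ from (H3) and an integer $m>q_n$. Let $z=y_{m,0}$, which is absolutely continuous, and let $A_n=\{\max_Jz\ge q_n\}$. On $A_n\cap\{z(s_0)\le p_n\}$, the function $z$ crosses $[p_n,q_n]$ upwards, so
$$q_n-p_n\le\int_J\mathbf 1_{\{p_n<z<q_n\}}(\dot z)_+\,dt=\int_{T_y}\mathbf 1_{\{p_n<V(\gamma)<q_n\}}(\dot V)_+(t,\gamma)\,dt.$$
Markov's inequality gives
$$\lambda(A_n)\le\mu_{s_0}(V>p_n)+\frac1{q_n-p_n}\int_J\int_{\{p_n<V<q_n\}}(\dot V)_+\,d\mu_t\,dt\longrightarrow0.$$
Almost every $y$ therefore lies outside some $A_n$, and then $V(\gamma)<q_n$ on $T_y$. This proves the claim.

Fix such a path $y$. By (7), the Bochner integral
$$\tilde\gamma(t)=\gamma(s_0)+\int_{s_0}^tv(r,\gamma(r))\,dr$$
defines a continuous curve in $B$. Choose an integer $m>\sup_{T_y}V(\gamma)$, and let $k\ge1$. Both $y_{m,k}$ and $\arctan\ell_k(\tilde\gamma)$ are absolutely continuous solutions of
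$$\dot z=c(t)\cos^2z,\qquad z(s_0)=\arctan\ell_k(\gamma(s_0)),$$
where $c(t)=\ell_k(v(t,\gamma(t)))$ belongs to $L^1(J)$. By Gronwall's lemma they coincide.

Thus $\ell_k(\gamma)=\ell_k(\tilde\gamma)$ on $T_y$ for every $k$, and so $\gamma=\tilde\gamma$ on $T_y$. It follows that $\tilde\gamma$ is a solution on $J$. The continuous curves $y$ and $\iota\circ\tilde\gamma$ agree on the dense set $T_y$, hence on all of $J$.

Exhaust $I$ by countably many compact intervals. Since $\iota$ is injective, the curves obtained on different intervals agree. So $\lambda$-almost every $y$ equals $\iota\circ\gamma$ for a global solution $\gamma$.

### Step 4. Conclusion

The map $\gamma\mapsto\iota\circ\gamma$ is a continuous injection of $C(I;B)$ into $C(I;E)$. Let $\eta$ be the image of $\lambda$ under its Borel inverse. Then $\eta$ has marginals $\mu_t$.

The set of global solutions is Borel. Indeed, it is defined by countably many integrability conditions and by the integral identities for the $\ell_k(\gamma)$ at countably many times. By Step 3 it has full $\eta$-measure. Since $X_t$ and $\iota(X_t)$ generate the same σ-algebra, $\eta$ is Markov.

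Finally, let $\eta_{s,x}$ be a regular conditional law of $\eta$ given $X_s=x$. For $\mu_s$-almost every $x$, it is concentrated on global solutions through $(s,x)$. The first identity in (3) restates the marginal condition. The second follows by conditioning $\mathbb E[f(X_u)\mid\mathcal F_t]=(K_{t,u}f)(X_t)$ on $X_s$, for $f$ in a countable determining family. ∎

## 4. Consequences

Theorem A applies whenever [1, Theorem 1.7] does. In particular, for the Gaussian measures of the two-dimensional Euler and modified SQG equations treated in [1], the global solutions can be chosen to form a measure-preserving Markov evolution. We give two further consequences.

### Entropy solutions of the transport equation

Huysmans and Titi [11] show that vanishing viscosity limits can violate the energy inequality. They state as open the existence of entropy solutions for a general bounded divergence-free field, and even the existence of solutions with nonincreasing energy.

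**Corollary C.** Let $v\in L^1_{\rm loc}([0,\infty);L^1(\mathbb T^d;\mathbb R^d))$ be divergence-free. There are positive linear contractions $T_{s,t}$ on $L^\infty(\mathbb T^d)$, for $0\le s\le t$, with $T_{s,s}=\mathrm{Id}$ and $T_{t,u}T_{s,t}=T_{s,u}$, that have the following property.

For every $\rho_0\in L^\infty$, the function $\rho_t=T_{0,t}\rho_0$ is a weak solution of $\partial_t\rho+\operatorname{div}(v\rho)=0$ with datum $\rho_0$. Moreover, for every convex $\beta:\mathbb R\to\mathbb R$, every nonnegative $\psi\in C^1([0,\infty)\times\mathbb T^d)$ and all $0\le s\le t$,
$$\int\beta(\rho_t)\psi_t\,dx-\int\beta(\rho_s)\psi_s\,dx\le\int_s^t\!\!\int\beta(\rho_r)\,(\partial_r\psi+v\cdot\nabla\psi)\,dx\,dr.\tag{8}$$
In particular, $\|\rho_t\|_{L^2}$ is nonincreasing.

*Proof.* Embed $\mathbb T^d$ smoothly in $\mathbb R^{2d}$. Push forward a Borel version of $v$, and extend it by zero. Apply Theorem A with $V=0$ and with $\mu_t$ the image of normalised Lebesgue measure. The paths stay on the embedded torus, which is closed. This gives a Markov representation on $\mathbb T^d$.

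Define $(T_{s,t}f)(X_t)=\mathbb E[f(X_s)\mid X_t]$. By the Markov property, this also equals $\mathbb E[f(X_s)\mid\mathcal F^t]$. The tower property gives the composition rule. The curve $t\mapsto\rho_t$ is weakly continuous in $L^2$, so it has a jointly measurable version.

The process $M_t=\rho_t(X_t)$ is a bounded reverse martingale. For $s\le t$ it satisfies
$$M_t=\mathbb E[M_s\mid X_t],\qquad\|M_s-M_t\|_2^2=\|M_s\|_2^2-\|M_t\|_2^2.$$
Hence $t\mapsto M_t$ is continuous in $L^2$ outside a countable set.

Put $D_r=(\partial_r\psi+v\cdot\nabla\psi)(r,X_r)$, and take a partition $s=t_0<\dots<t_n=t$. Conditional Jensen's inequality and the chain rule along paths give
$$\begin{aligned}
\mathbb E[\beta(M_{t_{i+1}})\psi(t_{i+1},X_{t_{i+1}})]
&\le\mathbb E[\beta(M_{t_i})\psi(t_{i+1},X_{t_{i+1}})]\\
&=\mathbb E[\beta(M_{t_i})\psi(t_i,X_{t_i})]+\int_{t_i}^{t_{i+1}}\mathbb E[\beta(M_{t_i})D_r]\,dr.
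\end{aligned}$$
Sum over $i$ and let the mesh tend to zero. For almost every $r$, the integrand converges to $\mathbb E[\beta(M_r)D_r]$. It is bounded by $C(1+\|v(r,\cdot)\|_{L^1})$. Dominated convergence gives (8). Taking $\beta(z)=\pm z$ gives the weak formulation of the equation. ∎

### Markov minimal lifts

Let $(E,d)$ be a complete separable metric space and $1<p<\infty$. For $\gamma\in C([0,1];E)$, put $\mathcal A(\gamma)=\int_0^1|\dot\gamma|^p\,dt$ if $\gamma$ is absolutely continuous, where $|\dot\gamma|$ is the metric speed. Put $\mathcal A(\gamma)=\infty$ otherwise. This functional is lower semicontinuous.

Lisini [13] proved that, for every $\mu\in AC^p([0,1];(\mathcal P_p(E),W_p))$,
$$\min_{P\in\Pi}\mathbb E_P[\mathcal A]=\int_0^1|\dot\mu|^p\,dt.$$

**Corollary D.** This minimum is attained by a Markov law. More precisely, for every minimiser $P$ there are nested finite sets $R_n$ such that $P_{[R_n]}$ converges to a Markov minimiser.

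*Proof.* The action is additive over subintervals, so every $P_{[R]}$ is a minimiser. Let $\mathcal K$ be the closure of the set of all $P_{[R]}$. By lower semicontinuity, $\mathcal K$ consists of minimisers. It is stable by (5) and Lemma 1(b). It is compact by (6), because $d(\gamma(s),\gamma(t))\le\mathcal A(\gamma)^{1/p}|t-s|^{1-1/p}$. Apply Theorem B. ∎

The case $E=\mathbb R$, $p=2$, with $P$ the quantile process, is the existence part of the main theorem of [7]. Corollary D settles the existence question left open there in higher dimensions.

## 5. Limits of the theorem

**The limit in (H3) cannot be replaced by boundedness.** Take $I=B=\mathbb R$, $v=1+x^2$, $V=x^2$ and $\mu_t=dx/(\pi(1+x^2))$. Conditions (H1) and (H2) hold, and the quantity in (H3) always equals $|J|/\pi$. Every solution blows up.

**Without integrability, a representation may exist although no Markov one does.** Let $I=[0,1]$ and $t_n=1-2^{-n}$. For $n\ge1$, put $g(t)=\sin^2(2^n\pi(t-t_{n-1}))$ on $[t_{n-1},t_n]$. Set $v(t,x)=g'(t)$ if $x\ne0$ and $t<1$, and $v=0$ otherwise.

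The curves $\gamma_n=g\,\mathbf 1_{[0,t_n]}$ are global solutions. Let $\mu_t$ be the marginals of $\sum_{n\ge1}\delta_{\gamma_n}/(n(n+1))$. For every $0<p<1$,
$$\int_0^1\!\!\int|v|^p\,d\mu_t\,dt\le C\sum_n n^{-1}2^{n(p-1)}<\infty.$$
We have $\mu_{t_n}=\delta_0$, while $\mu_{s_n}(\{1\})=1/n$ at the midpoint $s_n$ of $[t_{n-1},t_n]$. Under a Markov law with these marginals, the variables $X_{s_n}$ would be independent. By the Borel–Cantelli lemma, $X_{s_n}=1$ infinitely often, which contradicts continuity at time $1$. This example also shows that "compact" cannot be replaced by "closed" in Theorem B.

**The kernels need not be deterministic, and $\mathcal F_t$ cannot be replaced by $\mathcal F_{t+}$.** On $I=[0,\infty)$, take $v=2\operatorname{sgn}(x)\sqrt{|x|}$ and $\mu_t=\frac12(\delta_{t^2}+\delta_{-t^2})$. The only representation is $X_t=\pm t^2$ with a fair random sign. That sign is $\mathcal F_{0+}$-measurable, although $X_0=0$.

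Finally, Theorem A does not assert uniqueness, and the null set in (3) may depend on $s,t,u$. When $v$ and $\mu_t$ do not depend on time, I do not know whether the Markov representation can always be chosen time-homogeneous.
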